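\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1\textwidth}}

\title{Irrationality exponents of logarithms without determinants\\[4pt]
\large A short proof for values and quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
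\maketitle

\begin{abstract}
We give a short proof of Chudnovsky's theorem that the logarithm of a positive
algebraic number $a\ne1$ of degree $d$ has irrationality exponent at most $2d$.
The same proof gives the Gaussian version for every nonzero branch, and the
bound $2d/s$ when $s$ conjugate logarithms match. In particular it gives
$\mu(\log2)=\mu(\pi)=2$. The box principle supplies one auxiliary polynomial, a
norm inequality makes it vanish to high order, and an elementary zero estimate
shows that it cannot exist. No interpolation determinant, B\'ezout inequality,
blow-up or cohomology is needed. With one more variable the argument also gives
Chudnovsky's bounds $3$ and $3d/s$ for quotients of two logarithms.
\end{abstract}

\paragraph{Contribution and attribution.}
The exponent bounds are those of G.~V.~Chudnovsky \cite{C}, who extended
OpenAI's proof that $\mu(\pi)=2$ \cite{OpenAI}. The case of a rational argument
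was treated earlier by Liu, Jiang and Zhang \cite{LJZ}. We keep the points and
weights used in these papers, but invoke none of their results. Our
contribution is the proof, above all that of the zero estimate in
Section~\ref{sec:zero}.

\section{Results and organization}

Write $\mu$ for the irrationality exponent and $\mu_G$ for its analogue over
$\Q(\ii)$. The table lists what is proved here and where it is stated in
\cite{C}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}L{0.30}L{0.38}L{0.25}@{}}
\toprule
\textbf{Target} & \textbf{Conclusion} & \textbf{Location}\\
\midrule
Algebraic $a>0$, $a\ne1$
& $2\le\mu(\log a)\le2\min_N[\Q(a^N):\Q]$
& Corollary~\ref{cor:main}; \cite[Theorem~4.1]{C}\\
$\lambda\ne0$ with $e^\lambda=a$ algebraic
& $2\le\mu_G(\lambda)\le2\min_N[\Q(\ii,a^N):\Q(\ii)]$
& Corollary~\ref{cor:main}; \cite[Theorem~4.2]{C}\\
A logarithm matched at $s$ of $d$ embeddings
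& $2\le\mu\le2d/s$
& Theorem~\ref{thm:main}; \cite[Theorem~10.1]{C}\\
A quotient of logarithms matched at $s$ of $d$ embeddings
& $2\le\mu\le3d/s$
& Theorem~\ref{thm:ratio}; \cite[Theorems~11.1, 12.1, 12.5]{C}\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:earlier} discusses earlier work, and
Sections~\ref{sec:conventions} and~\ref{sec:statements} contain the conventions
and statements. The whole proof for single logarithms is in
Sections~\ref{sec:zero}--\ref{sec:arith}. Section~\ref{sec:ratio} treats
quotients and is not needed for the first three rows.

\section{Introduction and relation to earlier work}\label{sec:earlier}

\subsection{The determinant proofs}

OpenAI's proof \cite{OpenAI} combines a weighted interpolation theorem with
Laurent's interpolation determinants \cite{Laurent}. Liu, Jiang and Zhang
\cite{LJZ} let the multiplicative coordinate of the interpolation points vary,
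and obtained exponent two for logarithms of positive rationals. Chudnovsky
\cite{C} added number fields, matching embeddings and a second torus coordinate.

Later papers strengthen the conclusions and keep this method. The bound
$\mu(\log a)\le d+1$ of \cite{C2} quotes the interpolation theorem of \cite{C},
and Yu's Ridout theorem for $\pi$ \cite{Yu} quotes that of \cite{OpenAI}. The
papers \cite{C3,CC} carry the determinant over to linear forms in several
logarithms.

Huang \cite[Section~4]{Huang} quotes a far more general theorem from a Lean
development of OpenAI \cite{OpenAI2}. It gives exponent two for every real
irrational in the field generated by iterated integrals on curves over
$\overline\Q$, and so is stronger than the real bounds above. We know it only
through that quotation. It is not used here, and the comparison below does not
cover it.

\subsection{What is borrowed}

From \cite{OpenAI,LJZ,C} we take the curve $(e^z,z,\ldots,z)$, the algebraic
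points near it, and the weighted degrees and orders. We also take the vector
fields of Section~\ref{sec:zeroproof}, the use of Lemma~\ref{lem:rigid}, the
truncation of the logarithm, and the parameter inequalities $A^2<\theta$ and
$A^3<\theta^2$ behind the exponents two and three.

The other sources are classical. The use of many approximations of very
different heights is Roth's \cite{Roth}. An auxiliary function with small,
rather than zero, Taylor coefficients is a device of Waldschmidt
\cite{Waldschmidt}. Theorem~\ref{thm:zero} is a relative of Dyson's lemma
\cite{Dyson,EV}, and the study of a variety on which many derivatives vanish
follows \cite{Philippon,Nakamaye}. The observation that a maximal
counterexample among ideals is prime goes back at least to Cohen \cite{Cohen}.
Lemma~\ref{lem:good}(b) is an affine analogue of the restriction step in the
proof of the Nakai--Moishezon criterion \cite[Section~1.2]{Lazarsfeld}.

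\subsection{What is simplified}

Three parts of the proof in \cite{C} are replaced.
\begin{enumerate}
\item Its curve inequality \cite[Lemma~5.4 and Proposition~5.5]{C} needs
intersection multiplicities, a weighted B\'ezout inequality and chains of
components, with a second round inside a fiber to reach $\pi$. We use
Lemma~\ref{lem:trade}, a computation with one multilinear form. Roots of unity
need no separate treatment, and consecutive weights need only differ by a fixed
factor.
\item Its passage from curves to interpolation \cite[Section~5.4]{C} needs a
compactification, a blow-up, nef and ample classes, and Serre vanishing. We use
Lemma~\ref{lem:good}, three remarks about ideals in a polynomial ring.
\item Its determinant is estimated by translating rows, counting Taylor
collisions and separating two cases \cite[Sections~6 and~7]{C}. We use the box
principle and apply Cauchy's inequality to a single coefficient.
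\end{enumerate}

\section{Approximation conventions and standard facts}\label{sec:conventions}

Throughout, $(F,\OO)$ is $(\Q,\Z)$ or $(\Q(\ii),\Z[\ii])$. Every nonzero element
of $\OO$ has modulus at least one. For $x\in\C\setminus F$, real if $F=\Q$, let
$\mu_F(x)$ be the supremum of the $\nu>0$ such that $|x-p/q|<|q|^{-\nu}$ for
infinitely many reduced fractions $p/q$ with $p,q\in\OO$. Thus $\mu=\mu_\Q$ and
$\mu_G=\mu_{\Q(\ii)}$.

\begin{lemma}\label{lem:dirichlet}
Let $x\in\C$, real if $F=\Q$, and let $\nu_0>0$. Suppose that for each
$\nu>\nu_0$,
\begin{equation}\label{eq:goal}
 |x-p/q|>|q|^{-\nu}\qquad\text{for all $p,q\in\OO$ with $|q|$ large enough.}
\end{equation}
Then $x\notin F$ and $2\le\mu_F(x)\le\nu_0$.
\end{lemma}
\begin{proof}
The fractions in \eqref{eq:goal} need not be reduced, so $x\notin F$. Only
finitely many fractions of bounded denominator lie within distance one of $x$,
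so $\mu_F(x)\le\nu_0$. For the lower bound, place $N+1$ multiples of $x$ modulo
$\Z$ in $N$ intervals, or $(N+1)^2$ Gaussian multiples modulo $\Z[\ii]$ in $N^2$
squares. This gives $0<|q|\le\sqrt2N$ and $|qx-p|\le\sqrt2/N$. These fractions
tend to $x$, so infinitely many are distinct. They satisfy
$|x-p/q|\le2|q|^{-2}$, also after reduction.
\end{proof}

We use Cauchy's inequality, Hilbert's basis theorem and Nullstellensatz, the
density of smooth points in a variety, and the Jacobian criterion for algebraic
dependence. We also use the Chebyshev-type bound $\lcm(1,\ldots,n)\le3^n$
\cite{Hanson} and the volume count
\begin{equation}\label{eq:count}
 \#\Bigl\{n\in\Z_{\ge0}^k:\sum_i\rho_in_i\le T\Bigr\}
 \sim\frac{T^k}{k!\,\rho_1\cdots\rho_k}\qquad(T\to\infty).
\end{equation}
Here the $\rho_i$ are fixed positive reals, and the cutoff may be weak or strict.

\section{Single logarithms: statements and plan of proof}\label{sec:statements}

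\begin{theorem}\label{thm:main}
Let $E\subset\C$ be an extension of $F$ of degree $d$, let
$\alpha,c\in E^\times$, and let $x\in\C^\times$ be real if $F=\Q$. Suppose that
\begin{equation}\label{eq:match}
 e^{\sigma(c)x}=\sigma(\alpha)
\end{equation}
for $s\ge1$ of the $d$ embeddings $\sigma:E\to\C$ that fix $F$. Then
\eqref{eq:goal} holds for every $\nu>2d/s$. Hence $x\notin F$ and
\[
 2\le\mu_F(x)\le2d/s.
\]
\end{theorem}

We call these $s$ embeddings \emph{matching}.

\begin{corollary}\label{cor:main}
Let $\lambda\ne0$ be a complex number with $a=e^\lambda$ algebraic, and let
$N\ge1$ be an integer. Then $\lambda\notin\Q(\ii)$ and
\[
 2\le\mu_G(\lambda)\le2[\Q(\ii,a^N):\Q(\ii)].
\]
If $\lambda$ is real, then also
\[
 2\le\mu(\lambda)\le2[\Q(a^N):\Q].
\]
Moreover $\mu(\pi)=2$, and $\mu(\arctan r)=2$ for rational $r\ne0$.
\end{corollary}
\begin{proof}
For the displayed bounds take $E=F(a^N)$, $\alpha=a^N$, $c=N$, $x=\lambda$ and
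$s=1$. For the last assertions take $F=\Q$, $E=\Q(\ii)$, $c=2\ii$, and
$\alpha=1$ or $\alpha=(1+\ii r)/(1-\ii r)$. Both embeddings then match.
\end{proof}

The plan is as follows. If the theorem fails, we pick very good approximations
$r_1,\ldots,r_m$ to $x$. At a matching embedding, the algebraic points
$(\alpha^j,jcr_1,\ldots,jcr_m)$ lie very close to the curve $(e^z,z,\ldots,z)$.
Section~\ref{sec:aux} constructs a nonzero polynomial that is tiny near a long
piece of this curve. Section~\ref{sec:arith} shows that it vanishes to high
order at the points. This contradicts the zero estimate, which we prove first.

\section{A zero estimate at moving centers}\label{sec:zero}

Let $R=\C[Y,X_1,\ldots,X_m]$ with $m\ge1$. Fix positive real weights
$v,w_0,w_1,\ldots,w_m$, and write $w\cdot\gamma=\sum_{i=1}^mw_i\gamma_i$ and
$|\gamma|=\sum_i\gamma_i$. Degrees in $R$ are weighted:
$\deg Y^hX^\gamma=w_0h+w\cdot\gamma$.

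Fix $K$ \emph{centers}
$\zeta_j=(\zeta_{j0},\ldots,\zeta_{jm})\in\C^\times\times\C^m$, $0\le j<K$,
such that each coordinate $X_i$ takes $K$ distinct values on them. The
$Y$-coordinates may coincide. The expansion of $P\in R$ at $\zeta_j$ is
\begin{equation}\label{eq:expansion}
 P_j(t,u)=P\bigl(\zeta_{j0}(1+t),\,
 (\zeta_{ji}+\log(1+t)+u_i)_{1\le i\le m}\bigr)\in\C[[t,u_1,\ldots,u_m]].
\end{equation}
Give $t^ku^\beta$ the weight $vk+w\cdot\beta$. Let $\ord P$ be the least weight
of a monomial that occurs in some $P_j$, with $\ord0=\infty$.

\begin{theorem}[Zero estimate]\label{thm:zero}
Let $\theta,\eta\in(0,1]$, and suppose that
\begin{equation}\label{eq:separated}
 v\le\eta w_0,\qquad w_{i-1}\le\eta w_i\quad(1\le i\le m).
\end{equation}
If $H>0$ and some nonzero $P\in R$ has $\deg P\le H$ and
$\ord P\ge(\theta+\eta)H$, then
\[
 K\theta^{m+1}w_0\le v.
\]
\end{theorem}

When $K\theta^{m+1}w_0<v$, counting coefficients produces polynomials of degree
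at most $H$ and order at least $\theta H$ for large $H$. The theorem says that
one cannot do much better.

\subsection{Trading a derivative for an earlier one}

Let $\partial_1,\ldots,\partial_N$ be the coordinate derivations of $\C^N$, and
let $U$ be a Zariski open subset. Polynomial vector fields $D_1,\ldots,D_N$ are
\emph{triangular on $U$} if $D_i=\sum_{l\ge i}g_{il}\partial_l$ with $g_{ii}$
nowhere zero on $U$. Let $\omega_1,\ldots,\omega_N$ be the dual $1$-forms on
$U$. A form \emph{vanishes on} a variety $V$ if it is zero on the tangent space
at every smooth point of $V\cap U$.

\begin{lemma}\label{lem:trade}
Let $V\subset\C^N$ be an irreducible variety that meets $U$. Let $S$ be a set of
indices such that no $\omega_i$ with $i\in S$ vanishes on $V$. For every nonzero
polynomial $P$ there are $k\ge0$ and indices $i_1,\ldots,i_k$ and
$l_1,\ldots,l_k$ such that
\[
 \partial_{i_1}\cdots\partial_{i_k}P\ne0,\qquad
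 (D_{l_1}\cdots D_{l_k}P)|_V\not\equiv0,
\]
where $l_n<i_n$ if $i_n\in S$, and $l_n=i_n$ otherwise.
\end{lemma}
\begin{proof}
Let $k$ be the least order of a partial derivative of $P$ that is not
identically zero on $V$. We may assume $k\ge1$. Since $V$ is irreducible, there
is a smooth point $z$ of $V\cap U$ at which such a derivative is nonzero and
every $\omega_i$, $i\in S$, is nonzero on the tangent space. From now on all
vector fields are evaluated at $z$. Choose a vector $\tau=\sum_l\tau_lD_l$
tangent to $V$ with $\tau_i=\omega_i(\tau)\ne0$ for all $i\in S$.

Let $B$ be the $k$th differential of $P$ at $z$, a symmetric $k$-linear form.
The derivatives of order less than $k$ vanish at $z$, so
\[
 (D_{l_1}\cdots D_{l_k}P)(z)=B(D_{l_1},\ldots,D_{l_k})
\]
for all indices. The derivatives of order $k-1$ vanish along $V$, so $B$ is zero
whenever one of its arguments is $\tau$.

Among the tuples with $B(\partial_{i_1},\ldots,\partial_{i_k})\ne0$, choose one
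with $i_1+\cdots+i_k$ maximal. Put $e_i=\sum_{l\ge i}\tau_lD_l$ for $i\in S$,
and $e_i=D_i$ for $i\notin S$. Each $e_i$ is a nonzero multiple of $\partial_i$
plus a combination of the $\partial_l$ with $l>i$. Maximality therefore gives
$B(e_{i_1},\ldots,e_{i_k})\ne0$. This value is unchanged if each $e_i$ with
$i\in S$ is replaced by
\[
 e_i-\tau=-\sum_{l<i}\tau_lD_l.
\]
Expanding by multilinearity, we find a nonzero term
$B(D_{l_1},\ldots,D_{l_k})$ of the required kind.
\end{proof}

The next standard fact handles a form that does vanish on $V$.

\begin{lemma}\label{lem:rigid}
Let $\varphi$ and $\psi\not\equiv0$ be regular functions on an irreducible
complex variety $V$. If $\dd\varphi=\dd\psi/\psi$ on a dense open set of smooth
points, then $\varphi$ and $\psi$ are constant.
\end{lemma}
\begin{proof}
Since $\dd\varphi\wedge\dd\psi=0$, we have $\Phi(\varphi,\psi)=0$ for some
nonzero polynomial $\Phi$. Near a general point, $\psi=Ce^\varphi$ with
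$C\ne0$. A nonconstant $\varphi$ would take an open set of values there. Then
$\Phi(z,Ce^z)\equiv0$, which is impossible because $e^z$ is not an algebraic
function. So $\varphi$ is constant, and hence so is $\psi$.
\end{proof}

\subsection{Ideals modulo which one can interpolate}

For real $T$ put
\[
 R_T=\{Q\in R:\deg Q\le T\},\qquad \fa_T=\{Q\in R:\ord Q\ge\theta T\}.
\]
Each $\fa_T$ is an ideal, equal to $R$ for $T\le0$. Also
$R_TR_{T'}\subset R_{T+T'}$ and $\fa_T\fa_{T'}\subset\fa_{T+T'}$. Let
$\mathcal J_T$ be the quotient of $\C[[t,u]]$ by the monomials of weight at
least $\theta T$. The variables $(t,u)$ are local coordinates at each center,
and a polynomial can have prescribed finite jets at distinct points. So the
expansions \eqref{eq:expansion} give a ring isomorphism
\begin{equation}\label{eq:crt}
 R/\fa_T\cong(\mathcal J_T)^K.
\end{equation}

Call an ideal $I\subset R$ \emph{good} if there is a constant $C$ such that
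\begin{equation}\label{eq:good}
 R=I+\fa_T+R_{T+C}\qquad\text{for all real }T.
\end{equation}
The unit ideal is good, and so is any ideal that contains a good ideal.

\begin{lemma}\label{lem:good}
Let $I$ and $I'$ be ideals of $R$.
\begin{enumerate}
\item[(a)] If $I$ and $I'$ are good, then $II'$ is good.
\item[(b)] If $H>0$, $Q\in R_H\cap\fa_H$, and $I+QR$ is good, then $I$ is good.
\item[(c)] If no center is a zero of $I$, then $I$ is good. The same holds if
only one center $\zeta_j$ is a zero of $I$, and $Y-\zeta_{j0}\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $C,C'$ be constants for $I,I'$, and let $I$ have finitely many
generators of degree at most $C''$. Multiplying \eqref{eq:good} for $I'$ by each
generator gives $I\subset II'+\fa_T+R_{T+C'+C''}$. Insert this into
\eqref{eq:good} for $I$. Then $II'$ is good with constant $\max(C,C'+C'')$.

(b) Let $C$ be a constant for $I+QR$. We prove \eqref{eq:good} for $I$ with the
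same $C$. It holds for $T\le0$, since then $\fa_T=R$. If it holds for $T-H$,
multiplication by $Q$ gives $QR\subset I+\fa_T+R_{T+C}$. Hence
\[
 R=I+QR+\fa_T+R_{T+C}=I+\fa_T+R_{T+C}.
\]
Induction in steps of $H$ reaches every $T$.

(c) Let $T>0$. The image of $I$ under \eqref{eq:crt} is a product of $K$ ideals.
At a center that is not a zero of $I$, the factor contains a unit and is all of
$\mathcal J_T$. In the second case the one remaining factor contains $t$. Modulo
$t$, the space $\mathcal J_T$ is spanned by the $u^\beta$ with
$w\cdot\beta<\theta T\le T$. Each of these is, modulo $t$, the expansion of
$\prod_i(X_i-\zeta_{ji})^{\beta_i}\in R_T$. So \eqref{eq:good} holds with $C=0$.
\end{proof}

\subsection{Proof of the zero estimate}\label{sec:zeroproof}

Order the coordinates as $Y,X_1,\ldots,X_m$, with indices $0,\ldots,m$. The
fields
\[
 D_0=Y\partial_Y+\sum_{i=1}^m\partial_{X_i},\qquad
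 D_i=\partial_{X_i}\quad(1\le i\le m)
\]
are triangular on $Y\ne0$. The dual forms are $\omega_0=\dd Y/Y$ and
$\omega_i=\dd X_i-\dd Y/Y$. These fields do not increase degrees, and they act
on the expansions \eqref{eq:expansion} as $(1+t)\partial_t$ and
$\partial_{u_i}$. So $D_0$ lowers $\ord$ by at most $v$, and $D_i$ lowers it by
at most $w_i$. Call these amounts their \emph{costs}.

We claim that the zero ideal is good. Suppose not. Since $R$ is Noetherian,
there is an ideal $\fp$ that is maximal among those that are not good. It is
prime: if $QQ'\in\fp$ with $Q,Q'\notin\fp$, then $\fp$ contains
$(\fp+QR)(\fp+Q'R)$, which is good by Lemma~\ref{lem:good}(a). By part~(c), the
irreducible variety $V$ of $\fp$ contains a center, so it meets $Y\ne0$. By
part~(b) and maximality, $\fp\supset R_H\cap\fa_H$. In particular,
\begin{equation}\label{eq:cheap}
 (D_{l_1}\cdots D_{l_k}P)|_V\equiv0
 \quad\text{whenever the total cost is at most }\eta H.
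\end{equation}

Suppose that none of $\omega_1,\ldots,\omega_m$ vanishes on $V$, and apply
Lemma~\ref{lem:trade} with $S=\{1,\ldots,m\}$. For each $n$, either $l_n=i_n=0$
or $l_n<i_n$. In both cases $D_{l_n}$ costs at most $\eta w_{i_n}$, by
\eqref{eq:separated}. Also $\sum_nw_{i_n}\le\deg P\le H$, because
$\partial_{i_1}\cdots\partial_{i_k}P\ne0$. The total cost is thus at most
$\eta H$, which contradicts \eqref{eq:cheap}.

Hence $\dd X_i=\dd Y/Y$ on $V$ for some $i\ge1$. By Lemma~\ref{lem:rigid}, $X_i$
and $Y$ are constant on $V$. Since $X_i$ separates the centers, $V$ contains
only one center $\zeta_j$, and $Y-\zeta_{j0}\in\fp$. Then $\fp$ is good by
Lemma~\ref{lem:good}(c). This contradiction proves the claim.

So $R=\fa_T+R_{T+C}$ for some $C$ and all $T$. By \eqref{eq:crt},
$K\dim\mathcal J_T\le\dim R_{T+C}$. Letting $T\to\infty$ and using
\eqref{eq:count}, we obtain $K\theta^{m+1}/v\le1/w_0$. \qed

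\section{The auxiliary polynomial and its analytic upper bound}\label{sec:aux}

We now begin the proof of Theorem~\ref{thm:main}. Replacing $(c,\alpha)$ by
$(Nc,\alpha^N)$ preserves \eqref{eq:match}, so we may assume that $c$ is an
algebraic integer. Fix $\nu>2d/s$, and suppose that \eqref{eq:goal} fails.

\subsection{Parameters and the order of choices}

First choose $A\in(0,1)$ with $s\nu A>d(1+A)$. This inequality says that
$s\nu(A-A^2)>d(1-A^2)$. So there is $\eta>0$ such that $\theta=A^2+\eta$ and
$\theta_1=\theta+\eta$ satisfy
\begin{equation}\label{eq:gap}
 \theta_1<A,\qquad g:=s\nu(A-\theta_1)-d(1-\theta_1)>0.
\end{equation}
Next let $m$ be a large integer, and put
\[
 K=\lceil A^{-m}/m^3\rceil,\qquad v=m^2,\qquad w_0=mK.
\]
Both $K$ and $K^2\theta^m$ grow exponentially with $m$, the latter because
$\theta>A^2$. So for large $m$,
\begin{equation}\label{eq:parameters}
 v\le\eta w_0,\qquad A^mw_0=O(m^{-2}),\qquad K\theta^{m+1}w_0>v.
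\end{equation}
Then choose successively $m$ nonzero fractions $r_i=p_i/q_i$, with
$p_i,q_i\in\OO$, such that
\begin{equation}\label{eq:approx}
 w_i:=\log|q_i|\ge w_{i-1}/\eta,\qquad |x-r_i|\le e^{-\nu w_i}.
\end{equation}
This is possible because \eqref{eq:goal} fails and $x\ne0$. Finally, let $H$ be
large in terms of all earlier choices.

Implied constants depend only on the data of the theorem and on $\nu,A,\eta$.
They never depend on $m$, the $r_i$ or $H$. Since $H$ is chosen last, a factor
that grows at most polynomially in $H$ is less than $e^{H/m}$.

\subsection{The box principle}

Call a polynomial \emph{admissible} if it has the form
\begin{equation}\label{eq:admissible}
 P=\sum_{w_0h+w\cdot\gamma\le H}a_{h\gamma}\,Y^h\prod_{i=1}^m(q_iX_i)^{\gamma_i},
 \qquad a_{h\gamma}\in\Z,\quad|a_{h\gamma}|\le e^{H/m}.
\end{equation}
In each term, $\prod_i|q_i|^{\gamma_i}\le e^H$ and
$h+|\gamma|\le H/w_0=H/(mK)$. Therefore
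\begin{equation}\label{eq:size}
 |P|\le e^{H+O(H/m)}
 \quad\text{wherever all coordinates have modulus at most }e^{O(K)}.
\end{equation}
Put $\rho=K(1+|x|)(1+\max_\sigma|\sigma(c)|)$, so that $\rho=O(K)$.

\begin{proposition}\label{prop:aux}
If $m$ is large, there is a nonzero admissible $P$ such that the function
$f(z,y)=P(e^z,z+y_1,\ldots,z+y_m)$ satisfies
\begin{equation}\label{eq:small}
 |f(z,y)|\le e^{(1-\nu A)H+O(H/m)}
 \qquad\text{for }|z|\le\rho,\ \ |y_i|\le\rho e^{-\nu w_i}.
\end{equation}
\end{proposition}
\begin{proof}
For any admissible $P$, write $f=\sum f_{k\delta}(z/\rho)^k(y/\rho)^\delta$. The
numbers $f_{k\delta}$ depend linearly on $P$. By \eqref{eq:size} and Cauchy's
inequality on the polydisc of radius $2e\rho$,
\[
 |f_{k\delta}|\le(2e)^{-k-|\delta|}e^{H+O(H/m)}.
\]
Call $(k,\delta)$ \emph{low} if $k+\nu\,w\cdot\delta<\nu AH$. On the region in
\eqref{eq:small}, a term that is not low has modulus at most
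$2^{-k-|\delta|}e^{(1-\nu A)H+O(H/m)}$. The sum of these terms therefore obeys
\eqref{eq:small}. It remains to make the low coefficients small.

Let $J$ be the number of low pairs, and $M$ the number of pairs $(h,\gamma)$ in
\eqref{eq:admissible}. By \eqref{eq:count}, $J/M\to\nu A^{m+1}w_0$ as
$H\to\infty$. So $J=O(M/m^2)$, by \eqref{eq:parameters}. For large $m$ every
$f_{k\delta}$ lies in the disc of radius $e^{2H}$, which can be cut into
$e^{O(H)}$ pieces of diameter at most $e^{-\nu H}$. The vectors of low
coefficients thus fall into $e^{O(MH/m^2)}$ boxes.

There are more than $e^{MH/m}$ admissible polynomials with all
$a_{h\gamma}\ge0$. For large $m$, two of them share a box. Their difference is
nonzero and admissible, and its low terms contribute at most $Je^{-\nu H}$.
\end{proof}

\section{The arithmetic lower bound and the end of the proof}\label{sec:arith}

Take the centers $\zeta_j=(\alpha^j,jcr_1,\ldots,jcr_m)$, $0\le j<K$. Each $X_i$
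separates them, since $cr_i\ne0$.

\begin{proposition}\label{prop:vanish}
If $m$ is large, the polynomial $P$ of Proposition~\ref{prop:aux} has
$\ord P\ge\theta_1H$.
\end{proposition}
\begin{proof}
Suppose not. Then some $P_j\in E[[t,u]]$ has a nonzero term $\xi t^ku^\beta$ of
weight less than $\theta_1H$. Choose one of least weight, and write
$w\cdot\beta=\kappa H$. Then $\kappa<\theta_1$ and $k\le H/v$. We estimate the
norm of $\xi$ from both sides.

\emph{The lower bound.} Put
\[
 G_i(t)=\sum_{1\le l\le w_i/v}\frac{(-1)^{l-1}t^l}{l},\qquad
 L_i=\lcm(1,\ldots,\lfloor w_i/v\rfloor)\le3^{w_i/v}.
\]
All terms of $G_i(t)-\log(1+t)$ have weight greater than $w_i$. Adding this
series to $u_i$ therefore does not change the terms of least weight in $P_j$. So
$\xi$ is also the coefficient of $t^ku^\beta$ in
\[
 \sum_{h,\gamma}a_{h\gamma}\,\alpha^{jh}(1+t)^h
 \prod_i\bigl(jcp_i+q_iG_i(t)+q_iu_i\bigr)^{\gamma_i}.
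\]
Let $b$ be the least positive integer with $b\alpha$ integral, and put
\[
 \Lambda=b^{\lfloor H/m\rfloor}\prod_iL_i^{\lfloor H/w_i\rfloor}
 \le b^{H/m}3^{mH/v}=e^{O(H/m)}.
\]
We have $jh\le H/m$ and $\gamma_i\le H/w_i$. So $\Lambda$ times the sum above is
a polynomial in $t$ and the $q_iu_i$ whose coefficients are algebraic integers.
Hence $\Lambda\xi/\prod_iq_i^{\beta_i}$ is a nonzero algebraic integer. Its norm
from $E$ to $F$ is a nonzero element of $\OO$, and therefore
\begin{equation}\label{eq:lower}
 \prod_\sigma|\sigma(\xi)|\ge e^{d\kappa H-O(H/m)}.
\end{equation}

\emph{The upper bounds.} Each $\sigma$ fixes the $r_i$ and the coefficients of
$P$. So $\sigma(\xi)$ is the coefficient of $t^ku^\beta$ in
\[
 P_j^\sigma(t,u)=P\bigl(\sigma(\alpha)^j(1+t),\,
 (j\sigma(c)r_i+\log(1+t)+u_i)_i\bigr).
\]
Apply \eqref{eq:size} and Cauchy's inequality on $|t|=1/2$, $|u_i|=1$. Since
$2^k\le e^{H/m}$, every embedding satisfies
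\begin{equation}\label{eq:any}
 |\sigma(\xi)|\le e^{H+O(H/m)}.
\end{equation}
If $\sigma$ is matching, then \eqref{eq:match} gives $P_j^\sigma(t,u)=f(z,y)$
with
\[
 z=j\sigma(c)x+\log(1+t),\qquad y_i=u_i+j\sigma(c)(r_i-x).
\]
For $|t|=1/2$ and $|u_i|=e^{-\nu w_i}$, this point lies in the region of
\eqref{eq:small}, by \eqref{eq:approx}. Cauchy's inequality on these circles
gives
\begin{equation}\label{eq:matching}
 |\sigma(\xi)|\le e^{H-\nu(A-\kappa)H+O(H/m)}.
\end{equation}

\emph{The comparison.} Insert \eqref{eq:matching} at $s$ embeddings, and
\eqref{eq:any} at the others, into \eqref{eq:lower}. We obtain
\[
 s\nu(A-\kappa)-d(1-\kappa)\le O(1/m).
\]
The left side decreases as $\kappa$ grows, because $s\nu>d$. So it is at least
the constant $g>0$ of \eqref{eq:gap}. This is impossible for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$ large enough for \eqref{eq:parameters} and both propositions. Then choose
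the $r_i$ and $H$. We obtain $P\ne0$ with $\deg P\le H$ and
$\ord P\ge(\theta+\eta)H$, and the weights satisfy \eqref{eq:separated}.
Theorem~\ref{thm:zero} gives $K\theta^{m+1}w_0\le v$, contrary to
\eqref{eq:parameters}. So \eqref{eq:goal} holds for every $\nu>2d/s$, and
Lemma~\ref{lem:dirichlet} gives the remaining assertions.
\end{proof}

\section{Ratios of two logarithms: a second torus coordinate}\label{sec:ratio}

\begin{theorem}\label{thm:ratio}
Let $E\subset\C$ be a number field of degree $d$, and let $x$ be real and
irrational. Let $\alpha_1,\alpha_2,c\in E^\times$, with $\alpha_1,\alpha_2$ not
both roots of unity. Suppose that for $s\ge1$ embeddings $\sigma:E\to\C$ there
is $\lambda_\sigma\in\C$ with
\[
 e^{\lambda_\sigma}=\sigma(\alpha_1),\qquad
 e^{\sigma(c)x\lambda_\sigma}=\sigma(\alpha_2).
\]
Then $2\le\mu(x)\le3d/s$. In particular, $2\le\mu(\log a/\log b)\le3$ for
multiplicatively independent positive rationals $a,b$.
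\end{theorem}

When $c=1$ and $\lambda_\sigma\ne0$, as in \cite[Theorem~12.1]{C}, the condition
on roots of unity follows from the irrationality of $x$. The last assertion is
the case $E=\Q$, $(\alpha_1,\alpha_2,c)=(b,a,1)$.

\begin{proof}
We repeat the three steps with $F=\Q$ and record every change. Replace
$(c,\alpha_2)$ by $(Nc,\alpha_2^N)$ to make $c$ integral. Fix $\nu>3d/s$, and
suppose that \eqref{eq:goal} fails.

\emph{Parameters.} The quotient $(1-A^{3/2})/(A-A^{3/2})$ tends to $3$ as
$A\to1$. So we can choose $A\in(0,1)$ and $\eta>0$ such that \eqref{eq:gap}
holds with
\[
 \theta=A^{3/2}+\eta,\qquad\theta_1=\theta+2\eta.
\]
Put $K=\lceil A^{-m/2}/m^2\rceil$, $v=m^2$ and $w_0=mK$. Now $K^3\theta^m$ grows
exponentially, so for large $m$,
\begin{equation}\label{eq:parameters2}
 v\le\eta w_0,\qquad A^mw_0^2=O(m^{-2}),\qquad K\theta^{m+2}w_0^2>v^2.
\end{equation}
Choose the $r_i$ as in \eqref{eq:approx}. They can be taken pairwise distinct,
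because $x$ is irrational.

Replace $Y$ by two variables $Y_1,Y_2$ of degree $w_0$, and $t$ by two variables
$t_1,t_2$ of weight $v$. The centers are $(\alpha_1^j,\alpha_2^j,0,\ldots,0)$
for $0\le j<K$. They are distinct, by the hypothesis on roots of unity. The
expansions are
\[
 P_j=P\bigl(\alpha_1^j(1+t_1),\,\alpha_2^j(1+t_2),\,
 (\log(1+t_2)-cr_i\log(1+t_1)+u_i)_i\bigr).
\]

\emph{The auxiliary polynomial.} In \eqref{eq:admissible}, keep only the
monomials with
\begin{equation}\label{eq:partial}
 w_i\gamma_i\le\eta H\qquad(1\le i\le m).
\end{equation}
By \eqref{eq:count}, the proportion discarded is asymptotically at most
$m(1-\eta)^{m+2}$, which is below $1/2$ for large $m$. The bound \eqref{eq:size}
is unchanged. Multiply $\rho$ by $1+\max_\sigma|\lambda_\sigma|$. For each of
the $s$ embeddings put
\[
 f_\sigma(z_1,z_2,y)=P\bigl(e^{z_1},e^{z_2},(z_2-\sigma(c)xz_1+y_i)_i\bigr).
\]
Call the coefficient of $z_1^{k_1}z_2^{k_2}y^\delta$ low if
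$k_1+k_2+\nu\,w\cdot\delta<\nu AH$. By \eqref{eq:count}, the $s$ functions
together have $J\le2s\nu^2A^{m+2}w_0^2M=O(M/m^2)$ low coefficients, where $M$
counts the retained monomials. The proof of Proposition~\ref{prop:aux} now gives
one admissible $P\ne0$ for which every $f_\sigma$ obeys the bound
\eqref{eq:small} on $|z_1|,|z_2|\le\rho$, $|y_i|\le\rho e^{-\nu w_i}$.

\emph{Vanishing.} Follow the proof of Proposition~\ref{prop:vanish}, truncating
both logarithms in the $i$th coordinate to $G_i$. Then $q_iX_i$ becomes
$q_iG_i(t_2)-cp_iG_i(t_1)+q_iu_i$. With $b$ a common denominator of $\alpha_1$
and $\alpha_2$, the same $\Lambda$ gives \eqref{eq:lower}. Cauchy's inequality
with $|t_1|=|t_2|=1/2$ gives \eqref{eq:any}. At each of the $s$ embeddings,
$P_j^\sigma=f_\sigma(z_1,z_2,y)$ with
\begin{gather*}
 z_1=j\lambda_\sigma+\log(1+t_1),\qquad
 z_2=j\sigma(c)x\lambda_\sigma+\log(1+t_2),\\
 y_i=u_i+\sigma(c)(x-r_i)\log(1+t_1).
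\end{gather*}
For $|u_i|=e^{-\nu w_i}$ this point lies in the region just described, which
gives \eqref{eq:matching}. The same comparison yields $\ord P\ge\theta_1H$.

\emph{The zero estimate.} The fields
\[
 Y_1\partial_{Y_1}-c\sum_ir_i\partial_{X_i},\qquad
 Y_2\partial_{Y_2}+\sum_i\partial_{X_i},\qquad
 \partial_{X_1},\ldots,\partial_{X_m}
\]
are triangular on $Y_1Y_2\ne0$. They do not increase degrees, and their costs
are $v,v,w_1,\ldots,w_m$. The form dual to $\partial_{X_i}$ is
\[
 \omega_i=\dd X_i-\dd Y_2/Y_2+cr_i\,\dd Y_1/Y_1.
\]
Lemma~\ref{lem:good} holds with the same proof if, in part~(c), we require both
$Y_1-\alpha_1^j$ and $Y_2-\alpha_2^j$ to lie in $I$. Suppose that the zero ideal
is not good, and take $\fp$ and $V$ as in Section~\ref{sec:zeroproof}. Since
$\theta_1=\theta+2\eta$, statement \eqref{eq:cheap} now holds up to total cost
$2\eta H$.

Suppose that at most one of $\omega_1,\ldots,\omega_m$ vanishes on $V$. Apply
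Lemma~\ref{lem:trade} with $S$ the set of indices of the others. By
\eqref{eq:partial}, an exceptional index $i$ occurs among the $i_n$ at most
$\eta H/w_i$ times, so it costs at most $\eta H$ in all. The remaining factors
cost at most $\eta H$ together, as before. This contradicts \eqref{eq:cheap}.

So two forms $\omega_i$ and $\omega_l$ vanish on $V$. Subtracting them gives
\[
 \dd(X_i-X_l)=c(r_l-r_i)\,\dd Y_1/Y_1\quad\text{on }V.
\]
Since $c(r_l-r_i)\ne0$, Lemma~\ref{lem:rigid} shows that $Y_1$ is constant on
$V$. Then $\dd X_i=\dd Y_2/Y_2$ on $V$, so $Y_2$ is constant too. Thus $V$
contains only one center, and $\fp$ is good by Lemma~\ref{lem:good}(c), a
contradiction.

The zero ideal is therefore good. Counting dimensions gives
$K\theta^{m+2}/v^2\le1/w_0^2$, contrary to \eqref{eq:parameters2}.
Lemma~\ref{lem:dirichlet} completes the proof.
\end{proof}

\subsection*{Scope of the conclusions}

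No numerical bound of \cite{C} is improved here, and the threshold for $|q|$ in
\eqref{eq:goal} remains ineffective. The graded Pad\'e results of \cite{C} at
small arguments use a different method and are not treated. The proofs above
have not been formalized.

\begin{thebibliography}{99}

\bibitem{C} G.~V. Chudnovsky, \emph{Irrationality exponents of logarithmic
numbers: values, quotients, and graded approximation}, arXiv:2610.28079 (2026).

\bibitem{C2} G.~V. Chudnovsky, \emph{Logarithms of algebraic numbers: the
irrationality exponent and the rank of conjugate ratios}, arXiv:2611.35134
(2026).

\bibitem{C3} G.~V. Chudnovsky, \emph{Linear forms in logarithms of rational
numbers: an ineffective measure with the best possible exponent},
arXiv:2611.30820 (2026).

\bibitem{CC} G.~V. Chudnovsky and D.~V. Chudnovsky, \emph{Linear forms in
logarithms of algebraic numbers and the rank of conjugate tuples},
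arXiv:2611.39117 (2026).

\bibitem{Cohen} I.~S. Cohen, \emph{Commutative rings with restricted minimum
condition}, Duke Math. J. \textbf{17} (1950), 27--42.

\bibitem{Dyson} F.~J. Dyson, \emph{The approximation to algebraic numbers by
rationals}, Acta Math. \textbf{79} (1947), 225--240.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Dyson's lemma for polynomials in
several variables (and the theorem of Roth)}, Invent. Math. \textbf{78} (1984),
445--490.

\bibitem{Hanson} D. Hanson, \emph{On the product of the primes}, Canad. Math.
Bull. \textbf{15} (1972), 33--37.

\bibitem{Huang} T. Huang, \emph{Mean gap exponents and irrationality measures in
two-generator semigroups}, arXiv:2612.29229 (2026).

\bibitem{Laurent} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de
transcendance}, Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
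Springer, 2004.

\bibitem{LJZ} J. Liu, K. Jiang and P. Zhang, \emph{Irrationality exponents of
logarithms of positive rational numbers}, arXiv:2610.10192 (2026).

\bibitem{Nakamaye} M. Nakamaye, \emph{Dyson's lemma and a product theorem},
Invent. Math. \textbf{121} (1995), 355--377.

\bibitem{OpenAI} OpenAI, \emph{The irrationality exponent of $\pi$ is $2$},
preprint, September 24, 2026, \url{https://github.com/openai/math}.

\bibitem{OpenAI2} OpenAI, \emph{Arithmetic tensor geometry, periods and
transcendence}, Lean formalization, December 2026, as cited in \cite{Huang}.

\bibitem{Philippon} P. Philippon, \emph{Lemmes de z\'eros dans les groupes
alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986),
355--383.

\bibitem{Roth} K.~F. Roth, \emph{Rational approximations to algebraic numbers},
Mathematika \textbf{2} (1955), 1--20.

\bibitem{Waldschmidt} M. Waldschmidt, \emph{Transcendance et exponentielles en
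plusieurs variables}, Invent. Math. \textbf{63} (1981), 97--127.

\bibitem{Yu} Y.-K. Yu, \emph{Ridout's theorem for $\pi$}, arXiv:2612.11441
(2026).

\end{thebibliography}
\end{document}
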